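\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{subsection}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\font\russ=wncyr10
\def\sha{\hbox{\russ\char88}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\chr}{char}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
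\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\rgamma}{\mathbf{R}\Gamma}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}

\begin{document}

\title[Descent for Heegner points]{A short proof of Sano's theorem on the conjecture of Bertolini and Darmon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sano proved that the Heegner point main conjecture implies the leading term conjecture of Bertolini and Darmon up to a $p$-adic unit. We give a simpler proof under the same hypotheses. It rests on one statement about a matrix over a discrete valuation ring, which we prove by dividing the matrix by a uniformizer. That statement also contains Sano's general descent theorem for derived Bockstein regulators.
\end{abstract}

\maketitle

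\tableofcontents

\section{Introduction}

\subsection{Background and main results}

In \cite{BD}, Bertolini and Darmon built an analogue $\cL$ of a $p$-adic $L$-function out of the Heegner points in an anticyclotomic $\ZZ_p$-extension, and predicted its order of vanishing and its leading term. The anticyclotomic height pairing is degenerate, so the regulator in the refined prediction is made from the derived heights of \cite{BDder} (see also \cite{howard} and \cite[\S 11.5]{nekovar}).

Sano \cite[Theorem 3.10]{San} deduced this prediction, up to a $p$-adic unit, from Perrin-Riou's main conjecture \cite{PR}. His tool is a descent theorem for determinants of complexes \cite[Theorem 2.13]{San}, which extends results of Nekov\'a\v r \cite[\S 11.6]{nekovar} and of Burns, Kurihara and Sano \cite[Lemma 5.22]{bks}. Parallel results for the $p$-adic $L$-function of Bertolini, Darmon and Prasanna are found in \cite{AC}, \cite{San} and \cite{CHKLL}. More recently, Macias Castillo and Sano \cite{MS} compared the derived heights of \cite{BDder} and \cite{nekovar}, and Castella and Sano \cite[\S 7]{CS} deduced the prediction, again up to a unit, from an equivariant main conjecture. (We have seen only excerpts of \cite{CS}, and the comparisons below are with \cite{San}.)

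In this note {\it we reprove both of Sano's theorems with no additional hypothesis} (see Theorems \ref{descent} and \ref{main}). In particular, $p$ may be anomalous or divide the Tamagawa numbers, and nothing is assumed about the ranks of the derived heights. The argument is simpler in three respects.

Firstly, {\it descent is proved by a short induction}. In \cite{San} one puts the differential in Smith normal form, computes every derived Bockstein map in the resulting bases, deduces two structure theorems for cohomology, and then evaluates the maps in the descent diagram. The proof of Theorem \ref{descent} replaces all of these steps.

Secondly, {\it the main conjecture is used as an equality of two power series}. We need neither the determinant functor on derived categories nor the determinantal reformulation of the main conjecture in \cite[\S 5]{ks}.

Finally, {\it the local factors at $p$ and at the bad primes come from the same Kummer sequence} (Lemma \ref{local}). This replaces the appeals in \cite{San} to a result of Greenberg and to the cohomological formula for Tamagawa numbers.

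\begin{remark}
Like \cite{San}, we take as known the basic theory of Selmer complexes, the duality theorems of Galois cohomology, and the fact that the $\Lambda$-adic Selmer group has rank one. From \cite{San} we take the definitions and the statements to be proved, but no lemma. Two of our steps do follow that paper: the use of the Poitou--Tate sequence (\ref{PT}), and the passage from Iwasawa cohomology to $\cL$ by the maps $\Theta_n$ (compare also \cite[\S 5]{AC}).

Dividing a differential by $t$ in order to shift its Bockstein spectral sequence is the simplest case of Deligne's d\'ecalage, in the form due to Berthelot and Ogus (see \cite[\S 6]{BMS}). Viewing a Selmer complex as a single square matrix is the point of view of Mazur and Rubin \cite{MRorg}. The use of Kummer theory on the formal group goes back to Coates and Greenberg \cite{CG}.
\end{remark}

\subsection{General idea}

The Selmer complex is given by a square matrix $\psi$ of corank one over $\Lambda=\ZZ_p[[t]]$. Its adjugate has rank one, so that
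$$\mathrm{adj}(\psi)=f\cdot x\otimes y,$$
where $x$ and $y$ generate the kernels of $\psi$ and of its transpose. Here $f$ is a characteristic power series of $(\coker\psi)_\tors$, and duality identifies $y$ with $x$. If the Heegner class is $gx$, then the main conjecture says that $gg^\iota$ is $f$ times a unit. Hence $\cL$ and $\mathrm{adj}(\psi)$ have the same leading term up to a unit.

This leading term is found by repeating two moves. If the matrix has a unit entry over $\Lambda_{(t)}$, split off a $1\times1$ block. If it has none, divide it by $t$. After the $k$-th division, the matrix modulo $t$ is the $k$-th derived Bockstein map, and so the procedure computes the derived regulator. The constant in front of the regulator is an index, which we obtain from the Poitou--Tate sequence.

The same procedure works for a matrix of any shape and rank, with the isomorphism $\delta(\psi)$ of \S\ref{sec reg} in place of the adjugate. We present it in that form.

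\subsection{Notation}

For a module $X$ over a domain, $X^\ast$ is the linear dual and $X_\tors$ is the torsion submodule. If $X$ is free of finite rank, $\det X$ is its top exterior power. When $U$ and $W^\ast$ are free of finite rank, we put
$$D(U,W):=\det U\otimes\det(W^\ast).$$
We write $X^\vee$ for the Pontryagin dual, $X^\wedge$ for $\varprojlim_m X/p^mX$, and $T_pX$ for the torsion-free group $\varprojlim_m X[p^m]$. The symbol $\sim$ means equality up to a factor in $\ZZ_p^\times$.

\section{The Bockstein formalism over a discrete valuation ring}\label{sec alg}

Fix a discrete valuation ring $R$ with uniformizer $t$, and a homomorphism $\psi:P\to P'$ of free $R$-modules of finite rank. A bar denotes reduction modulo $t$.

\subsection{Derived Bockstein maps}

\begin{definition}
For $k\geq0$ put
$$Z_k:=\{\overline a\mid a\in P,\ \psi(a)\in t^kP'\},\qquad B_k:=\{\overline b\mid b\in P',\ t^kb\in\psi(tP)\}.$$
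The {\it $k$-th derived Bockstein map} of $\psi$ is
$$\beta_k:Z_k\to\overline{P'}/B_k;\quad \overline a\mapsto\overline{t^{-k}\psi(a)},$$
where the lift $a$ is chosen so that $\psi(a)\in t^kP'$.
\end{definition}

Two such lifts differ by an element of $tP$, so $\beta_k$ is well defined. It kills $\overline a$ exactly when $\psi(a-ta')\in t^{k+1}P'$ for some $a'\in P$. Its values are the classes of those $b\in P'$ with $t^kb\in\psi(P)$. Thus
$$\ker\beta_k=Z_{k+1}\quad\text{and}\quad\coker\beta_k=\overline{P'}/B_{k+1},$$
so that $\beta_{k+1}$ maps $\ker\beta_k$ to $\coker\beta_k$. For the induction below it is essential to begin the sequence with $\beta_0=\overline\psi:\overline P\to\overline{P'}$.

The spaces $Z_k$ decrease, so $\beta_k=0$ for large $k$. Let $Z_\infty$ and $B_\infty$ be the eventual values of $Z_k$ and $B_k$, and put
$$e_k:=\rk\beta_k,\qquad\varrho:=\sum_{k}ke_k.$$

\subsection{Derived Bockstein regulators}\label{sec reg}

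A linear map $\varphi:U\to W$ of rank $n$ between finite dimensional vector spaces induces the usual isomorphism
$$\delta(\varphi):D(U,W)\xrightarrow{\sim}D(\ker\varphi,\coker\varphi).$$
If $u_1,\ldots,u_l$ and $w_1,\ldots,w_m$ are bases such that $\varphi(u_i)=w_i$ for $i\leq n$ and $\varphi(u_i)=0$ for $i>n$, it is given by
$$u_1\wedge\cdots\wedge u_l\otimes w_1^\ast\wedge\cdots\wedge w_m^\ast\mapsto u_{n+1}\wedge\cdots\wedge u_l\otimes w_{n+1}^\ast\wedge\cdots\wedge w_m^\ast.$$
This formula shows at once that
\begin{equation}\label{rules}
\delta(0)=\mathrm{id},\qquad\delta(1\oplus\varphi)=\delta(\varphi),\qquad\delta(c\varphi)=c^n\delta(\varphi)\quad(c\neq0).
\end{equation}
Here $1$ is the identity of a line $L$, and $D(L\oplus U,L\oplus W)$ is identified with $D(U,W)$. For a map of free modules over a domain, $\delta$ is formed over the field of fractions.

\begin{definition}
The {\it derived Bockstein regulator} of $\psi$ is the isomorphism
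$$\cR:=\cdots\circ\delta(\beta_2)\circ\delta(\beta_1):D(\ker\overline\psi,\coker\overline\psi)\xrightarrow{\sim}D(Z_\infty,\overline{P'}/B_\infty).$$
All but finitely many factors are the identity.
\end{definition}

\subsection{The descent theorem}

The modules $\ker\psi\subset P$ and $(\coker\psi)^\ast=\ker\psi^\ast\subset(P')^\ast$ are direct summands. Their reductions are therefore subspaces of $\overline P$ and of the dual of $\overline{P'}$.

\begin{theorem}\label{descent}\
\begin{itemize}
\item[(i)] The reductions of $\ker\psi$ and $(\coker\psi)^\ast$ are $Z_\infty$ and $(\overline{P'}/B_\infty)^\ast$, and the length of $(\coker\psi)_\tors$ is $\varrho$.
\item[(ii)] The map $t^{-\varrho}\delta(\psi)$ is an isomorphism of $R$-modules
$$D(P,P')\xrightarrow{\sim}D(\ker\psi,\coker\psi),$$
and its reduction modulo $t$ is
$$\cR\circ\delta(\overline\psi)=\cdots\circ\delta(\beta_2)\circ\delta(\beta_1)\circ\delta(\beta_0).$$
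\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $\rk P+\mathrm{length}(\coker\psi)_\tors$. Everything is clear if $\psi=0$, so let $n:=\rk\psi>0$.

Suppose that $\overline\psi\neq0$. Choose $a\in P$ and $\lambda\in(P')^\ast$ with $\lambda(\psi(a))=1$. With respect to the decompositions $P=Ra\oplus\ker(\lambda\psi)$ and $P'=R\psi(a)\oplus\ker\lambda$, we have $\psi=1\oplus\psi'$. The maps $\psi$ and $\psi'$ have the same kernel, the same cokernel, and the same $\beta_k$ for $k\geq1$. By (\ref{rules}), $\delta(\psi)=\delta(\psi')$ and $\delta(\overline\psi)=\delta(\overline{\psi'})$. So the theorem for $\psi$ is the theorem for $\psi'$, which holds by induction.

Suppose that $\overline\psi=0$, and write $\psi=t\psi'$. The maps $\psi$ and $\psi'$ have the same kernel, and so do their duals. Since $\psi'(P)/t\psi'(P)$ has length $n$, the length of $(\coker\psi)_\tors$ exceeds that of $(\coker\psi')_\tors$ by $n$. Hence the theorem holds for $\psi'$. By definition,
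\begin{equation}\label{shift}
\beta_0(\psi)=0,\qquad\beta_{k+1}(\psi)=\beta_k(\psi')\quad(k\geq0).
\end{equation}
So $Z_\infty$ and $B_\infty$ are the same for both maps, and
$$\varrho(\psi)-\varrho(\psi')=\sum_{k\geq0}e_k(\psi')=\dim(\overline P/Z_\infty)=n.$$
This proves (i). By (\ref{rules}) we now have $t^{-\varrho(\psi)}\delta(\psi)=t^{-\varrho(\psi')}\delta(\psi')$, and by (\ref{shift}) the composite of the $\delta(\beta_k)$ is the same for $\psi$ and $\psi'$. This proves (ii).
\end{proof}

\begin{remark}\label{dictionary}
In \cite[\S 2]{San}, $R$ is the localization of $\cO[[t]]$ at $(t)$, where $\cO$ is the ring of integers of a $p$-adic field, and $[P\to P']$ represents the localization of a complex $C$, in degrees one and two. The connecting map $H^1(C/tC)\to H^2(tC)$ sends $\overline a$ to the class of $\psi(a)$. So the map $\beta^{(k)}$ of \cite[Definition 2.1]{San} becomes $\beta_k\otimes t^k$ after inverting $p$, the integer $\varrho$ there is ours, and the regulator map $R^{(k_0)}$ of \cite[\S 2.4]{San} is $\cR\otimes t^\varrho$. The sign conventions agree. The other maps in \cite[Theorem 2.13]{San} are $\pi=\delta(\psi)$, $\pi_0=\delta(\overline\psi)$ and $\mathcal D:t^\varrho w\mapsto\overline w\otimes t^\varrho$. That theorem asserts that $\mathcal D(\pi(b))=R^{(k_0)}(\pi_0(\overline b))$, which is Theorem \ref{descent}(ii).
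\end{remark}

\section{The conjecture of Bertolini and Darmon}

\subsection{Notation and hypotheses}

Let $E/\QQ$ be an elliptic curve of conductor $N$, let $K$ be an imaginary quadratic field, and let $p$ be an odd prime unramified in $K$. The following conditions, which are those of \cite[Hypothesis 3.1]{San}, are in force from now on.

\begin{hypothesis}\label{hyp}
The primes dividing $N$ split in $K$; the reduction of $E$ at $p$ is good and ordinary; $E(K)[p]=0$; and $\#\sha(E/K)[p^\infty]<\infty$.
\end{hypothesis}

Let $K_\infty=\bigcup_nK_n$ be the anticyclotomic $\ZZ_p$-extension of $K$. Put $\Gamma_n:=\Gal(K_n/K)$ and $\Lambda:=\varprojlim_n\ZZ_p[\Gamma_n]$. Let $I=(t)\subset\Lambda$ and $I_n\subset\ZZ_p[\Gamma_n]$ be the augmentation ideals, put $Q^k:=I^k/I^{k+1}$, and let $\iota$ be the involution that inverts group elements. Put
$$T:=T_pE,\quad A:=E[p^\infty],\quad\TT:=\varprojlim_n\mathrm{Ind}_{K_n/K}T,\quad\bA:=\varinjlim_n\mathrm{Ind}_{K_n/K}A.$$
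For $n\leq\infty$ put $M_n:=\ZZ_p\otimes_\ZZ E(K_n)$, and let $M:=M_0$. These modules are torsion-free, because $E(K)[p]=0$ and $K_\infty/K$ is pro-$p$. Tensor products of $\ZZ_p$-modules are taken over $\ZZ_p$. Finally, put
$$e:=\rk E(K),\quad r^+:=\rk E(\QQ),\quad r^-:=e-r^+,\quad\nu:=2(\max\{r^+,r^-\}-1).$$

\subsection{Selmer complexes and height pairings}

Let $S$ consist of the places of $K$ dividing $pN\infty$, and let $X\in\{T,A,\TT,\bA\}$. For $v\mid p$, reduction modulo $v$ gives a sequence $0\to X^+\to X\to X^-\to0$. The Selmer complex $\widetilde\rgamma_f(K,X)$ is the mapping fibre of
$$\rgamma(\cO_{K,S},X)\to\bigoplus_{v\mid p}\rgamma(K_v,X^-)\oplus\bigoplus_{v\mid N}\rgamma_{/\ur}(K_v,X).$$
Here $\rgamma_{/\ur}(K_v,X)$ is the cone of inflation from $\rgamma(K_v^\ur/K_v,H^0(K_v^\ur,X))$. The Selmer group $\Sel(X)$ is the kernel of the induced map on $H^1$. As $H^0(K,X)=0$, we have $\widetilde H^i_f(K,X)=0$ for $i\leq0$, and an exact sequence
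\begin{equation}\label{extended}
0\to\bigoplus_{v\mid p}H^0(K_v,X^-)\to\widetilde H^1_f(K,X)\to\Sel(X)\to0.
\end{equation}
Its first term is zero for $X=T,\TT$, and is $\bigoplus_{v\mid p}E(\FF_v)[p^\infty]$ for $X=A$, where $\FF_v$ is the residue field. For $X=\bA$ it is the analogous sum over the $p$-adic places of $K_\infty$. This sum is a finite group, because every $v\mid p$ has open inertia group in $\Gal(K_\infty/K)$.

Put $C:=\widetilde\rgamma_f(K,\TT)$ and $C_0:=\widetilde\rgamma_f(K,T)$. We collect the results about them that we quote.

\begin{proposition}\label{known}\
\begin{itemize}
\item[(i)] $C$ is a perfect complex of $\Lambda$-modules, and $C\lotimes_\Lambda\ZZ_p\simeq C_0$.
\item[(ii)] Cup products with respect to the Weil pairing give isomorphisms
$$H^i(C_0)\simeq\widetilde H^{3-i}_f(K,A)^\vee,\qquad H^i(C)^\iota\simeq\widetilde H^{3-i}_f(K,\bA)^\vee.$$
They also give a pairing $\langle\ ,\ \rangle_0:H^2(C_0)\times H^1(C_0)\to\ZZ_p$, compatible with the first isomorphism. This pairing and the Kummer map identify
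$$\QQ_p\otimes H^2(C_0)^\ast=\QQ_p\otimes H^1(C_0)=\QQ_p\otimes M.$$
\item[(iii)] The cup product $\langle\ ,\ \rangle:H^2(C)\times H^1(C)^\iota\to\Lambda$ reduces to $\langle\ ,\ \rangle_0$ modulo $I$, and the induced map $H^1(C)^\iota\to H^2(C)^\ast$ has finite kernel and cokernel.
\item[(iv)] Let $\beta_1:H^1(C_0)\to H^2(C_0)$ be the Bockstein map. The height pairing $h(a,b):=\langle\beta_1(a),b\rangle_0$ satisfies $h(\tau a,\tau b)=-h(a,b)$, where $\tau$ is complex conjugation.
\item[(v)] The $\Lambda$-rank of $H^1(C)=\Sel(\TT)$ is one.
\end{itemize}
\end{proposition}

\begin{proof}[References]
For (i), see \cite[Propositions 8.10.1 and 9.7.2]{nekovar}. For (ii), see \cite[(8.9.6.2), Lemmas 9.6.3 and 9.6.7.3, Propositions 9.7.2 and 9.7.3]{nekovar}. Claim (iii) is the duality theorem over $\Lambda$ of \cite[\S 8.9]{nekovar}, together with the naturality of cup products. The error terms in that theorem are finite provided that no $v\mid N$ splits completely in $K_\infty$, and this holds because such $v$ are split in $K/\QQ$ \cite{brink}. For (iv), see \cite[Proposition 11.5.9(iii)]{nekovar}. For (v), which is already needed to define the regulator in the conjecture, see \cite[Lemma 2.3]{parity} and \cite[Theorem 5.5.2]{CGS}.
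\end{proof}

\begin{lemma}\label{matrix}\
\begin{itemize}
\item[(i)] $C$ is represented by a map $\psi:P\to P'$ of free $\Lambda$-modules of finite rank, placed in degrees one and two.
\item[(ii)] $H^1(C)$ is free on one element $x$, and $H^2(C)^\ast$ is free on $y:=\langle-,x\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $H^i(C_0)=0$ for $i\leq0$, and also for $i\geq3$ by Proposition \ref{known}(ii). Moreover $H^1(C_0)\subset H^1(K,T)$ is torsion-free, as $E(K)[p]=0$. So $C\lotimes_\Lambda\FF_p$ has cohomology only in degrees one and two, and the minimal free resolution of $C$ has the required form.

(ii) By Proposition \ref{known}(iii) and (v), the modules $H^1(C)=\ker\psi$ and $H^2(C)^\ast=\ker\psi^\ast$ have rank one. They are saturated in free modules over the factorial ring $\Lambda$, so each is generated by a primitive vector. Finally, $\Lambda y$ has finite index in $H^2(C)^\ast\simeq\Lambda$, and the only principal ideal of finite index is $\Lambda$.
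\end{proof}

In what follows, $\beta_k$, $e_k$, $\varrho$ and $\cR$ refer to $\psi$ over the discrete valuation ring $\Lambda_I$, whose residue field is $\QQ_p$. By Theorem \ref{descent}(i), $Z_\infty$ and $(\overline{P'}/B_\infty)^\ast$ are lines in $\QQ_p\otimes M$. So we may regard $\cR$ as an injection
$$\cR:\QQ_p\otimes\det M\otimes\det M\hookrightarrow\QQ_p\otimes M\otimes M.$$
Since $Z_\infty$ is a line, $\sum_{k\geq1}e_k=e-1$. Both eigenspaces of $\tau$ are isotropic for $h$, so $e_1\leq2\min\{r^+,r^-\}$. Therefore
\begin{equation}\label{order}
\varrho=\sum_{k\geq1}ke_k\geq2(e-1)-e_1\geq\nu.
\end{equation}

\subsection{Formulation of the conjecture}

\begin{definition}
Let $\omega\in\det M$ be the exterior product of a $\ZZ$-basis of $E(K)/E(K)_\tors$. Put
$$\Reg:=\cR(\omega\otimes\omega)\otimes t^\varrho\in\QQ_p\otimes M\otimes M\otimes Q^\varrho.$$
Define $\Reg^{\rm BD}\in\QQ_p\otimes M\otimes M\otimes Q^\nu$ to be $\Reg$ if $\varrho=\nu$, and $0$ if $\varrho>\nu$.
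\end{definition}

By Remark \ref{dictionary}, $\Reg^{\rm BD}$ is the regulator of \cite[Definition 3.5]{San}. The element $\Reg$ is never zero.

Let $z_\infty=(z_n)_n\in\varprojlim_nM_n$ be the regularized Heegner points of \cite[\S 2.5]{BD}, for a modular parametrization with Manin constant $c_\phi$. Put $H_n:=H^1(\cO_{K_n,S},T)$. The Kummer maps $M_n\hookrightarrow H_n$ make $z_\infty$ an element of $\Sel(\TT)\subset\varprojlim_nH_n$. For $a=(a_n)_n\in\varprojlim_nH_n$, put
$$\Theta_n(a):=\sum_{\sigma\in\Gamma_n}\sigma a_n\otimes\sigma^{-1}\in H_n\otimes\ZZ_p[\Gamma_n].$$
We let $\Lambda$ and $\iota$ act on the second factor; then $\Theta_n$ is $\Lambda$-linear. Taking the product in the group ring, we define
$$\cL_n:=\Theta_n(z_\infty)\cdot\Theta_n(z_\infty)^\iota\in M_n\otimes M_n\otimes\ZZ_p[\Gamma_n],\qquad\cL:=(\cL_n)_n.$$
Thus $\cL\in F^0$, where
$$F^k:=\varprojlim_n\,(M_\infty\otimes M_\infty\otimes I_n^k).$$
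This is the completed tensor product written $E(K_\infty)\otimes E(K_\infty)\otimes I^k$ in \cite{San}. Since $M$ is saturated in $M_\infty$ and $I^{k+1}$ is closed, $M\otimes M\otimes Q^k$ embeds in $F^k/F^{k+1}$.

Let $\alpha$ be the unit root of $X^2-a_pX+p$. Put $L_p:=(1-\alpha^{-1})^2$ if $p$ splits in $K$, and $L_p:=1-\alpha^{-2}$ if it is inert. The other root is divisible by $p$, so
\begin{equation}\label{Lp}
L_p\sim\prod_{v\mid p}\#E(\FF_v).
\end{equation}
Write $\Tam(E/K)$ for the product of the Tamagawa numbers. In the form \cite[Conjecture 3.6]{San}, the conjecture of Bertolini and Darmon reads as follows.

\begin{conjecture}\label{bd}
We have $\cL\in F^\nu$. Its class $\overline\cL\in F^\nu/F^{\nu+1}$ lies in $M\otimes M\otimes Q^\nu$ and, with $\sha(E/K)$ assumed finite,
$$\overline\cL=(c_\phi L_p)^2\cdot\frac{\#\sha(E/K)\cdot\Tam(E/K)}{(\#E(K)_\tors)^2}\cdot\Reg^{\rm BD}.$$
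\end{conjecture}

\subsection{The Heegner point main conjecture}

\begin{conjecture}[Perrin-Riou]\label{IMC}
The ideal $\mathfrak a:=\chr_\Lambda(\Sel(\TT)/\Lambda z_\infty)$ satisfies
$$\mathfrak a\cdot\mathfrak a^\iota=\chr_\Lambda((\Sel(\bA)^\vee)_\tors).$$
\end{conjecture}

The last assertion of the next theorem is \cite[Theorem 3.10]{San}.

\begin{theorem}\label{main}
Suppose that Hypothesis \ref{hyp} and Conjecture \ref{IMC} hold. Then $\cL\in F^\varrho$. Its class modulo $F^{\varrho+1}$ lies in $M\otimes M\otimes Q^\varrho$ and equals
$$u\cdot L_p^2\cdot\#\sha(E/K)[p^\infty]\cdot\Tam(E/K)\cdot\Reg$$
for some $u\in\ZZ_p^\times$. In particular, $\cL\in F^\nu$, $\overline\cL\in M\otimes M\otimes Q^\nu$, and
$$\overline\cL=u\cdot L_p^2\cdot\#\sha(E/K)[p^\infty]\cdot\Tam(E/K)\cdot\Reg^{\rm BD}.$$
\end{theorem}

Before giving the proof, we compute the constant. For $v\mid p$, let $E^+(K_v):=E_1(K_v)$ be the kernel of reduction. For $v\mid N$, let $E^+(K_v):=E_0(K_v)$ be the group of points with non-singular reduction.

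\begin{lemma}\label{local}
For every $v\mid pN$, the subgroup of $H^1(K_v,T)$ that defines $\Sel(T)$ is the Kummer image of $E^+(K_v)^\wedge$.
\end{lemma}

\begin{proof}
Put
$$(G,J):=\begin{cases}(\Gal(\overline K_v/K_v),\,E_1(\overline K_v))&\text{if $v\mid p$,}\\ (\Gal(K_v^\ur/K_v),\,E_0(K_v^\ur))&\text{if $v\mid N$.}\end{cases}$$
Then $J$ is $p$-divisible and $J^G=E^+(K_v)$. In the first case $T_pJ=T^+$. In the second case $T_pJ=H^0(K_v^\ur,T)$, because $J$ has finite index in $E(K_v^\ur)$. So the subgroup in question is the image of $H^1(G,T_pJ)$. Kummer theory gives an exact sequence
$$0\to E^+(K_v)^\wedge\to H^1(G,T_pJ)\to T_pH^1(G,J).$$
The last term is torsion-free, so it suffices to see that the first two have the same $\ZZ_p$-rank. If $v\mid p$, both have rank $[K_v:\QQ_p]$, by local duality and the Euler characteristic formula, since $H^0(K_v,T^\pm)=0$. If $v\mid N$, both are finite, since $H^0(K_v,T)=0$.
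\end{proof}

Let $\psi_0:P/IP\to P'/IP'$ be the reduction of $\psi$. It represents $C_0$.

\begin{proposition}\label{index}
The map $\delta(\psi_0)$ sends any basis of $D(P/IP,P'/IP')$ to $c\cdot\omega\otimes\omega$, where
$$c\sim L_p^2\cdot\#\sha(E/K)[p^\infty]\cdot\Tam(E/K).$$
\end{proposition}

\begin{proof}
For a finitely generated $\ZZ_p$-module $Y$, consider the lattice $\vol(Y):=\#Y_\tors\cdot\det(Y^\ast)$. If $Y\subset Y'$ has finite index, then $\vol(Y')=[Y':Y]\vol(Y)$, because this index is the product of the indices of the torsion parts and of the torsion-free quotients.

Take $Y:=\Sel(A)^\vee$. By Proposition \ref{known}(ii), (\ref{extended}) and (\ref{Lp}), it is a submodule of $H^2(C_0)$ of index $\sim L_p$. So Theorem \ref{descent}, with $R=\ZZ_p$, shows that the image of $D(P/IP,P'/IP')$ is
\begin{equation}\label{lattice}
\det H^1(C_0)\otimes\vol(H^2(C_0))=[M:\Sel(T)]\cdot L_p\cdot\det M\otimes\vol(Y).
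\end{equation}

Under local Tate duality, the conditions defining $\Sel(T)$ and $\Sel(A)$ are exact annihilators of each other, and so are $E(K_v)^\wedge$ and $E(K_v)\otimes\QQ_p/\ZZ_p$. The conditions $E(K_v)^\wedge$ cut out $M$, as $\sha(E/K)[p^\infty]$ is finite. Hence Lemma \ref{local} and Poitou--Tate duality \cite[Theorem 2.3.4]{MRkoly} give an exact sequence
\begin{equation}\label{PT}
0\to\Sel(T)\to M\to\bigoplus_{v\mid pN}\bigl(E(K_v)/E^+(K_v)\bigr)^\wedge\to Y\to\Sel_{p^\infty}(E/K)^\vee\to0.
\end{equation}
The direct sum has order $\sim L_p\cdot\Tam(E/K)$. The last module maps onto $(E(K)\otimes\QQ_p/\ZZ_p)^\vee=M^\ast$ with kernel $\sha(E/K)[p^\infty]^\vee$. It follows that $Y^\ast=M$ under the identification of Proposition \ref{known}(ii), and that
$$[M:\Sel(T)]\cdot\#Y_\tors\sim L_p\cdot\Tam(E/K)\cdot\#\sha(E/K)[p^\infty].$$
Substituting this in (\ref{lattice}) gives the claim.
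\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x=(x_n)_n$ and $y$ be as in Lemma \ref{matrix}. Choose a basis $b$ of $D(P,P')$ and write
$$\delta(\psi)(b)=f\cdot x\otimes y,$$
with $f$ in the field of fractions of $\Lambda$. Theorem \ref{descent}, applied at each height one prime of $\Lambda$, shows that $f$ generates $\chr_\Lambda(H^2(C)_\tors)$. At the prime $I$ it shows that $f\in I^\varrho$, and it computes the reduction of $t^{-\varrho}f\cdot x\otimes y$. Both $x$ and $y$ reduce to $x_0\in\Sel(T)\subset M$, the latter by Proposition \ref{known}(iii). With $c$ as in Proposition \ref{index}, we obtain
\begin{equation}\label{leading}
x_0\otimes x_0\otimes f=c\cdot\Reg\quad\text{in }\QQ_p\otimes M\otimes M\otimes Q^\varrho.
\end{equation}

Write $z_\infty=gx$ with $g\in\Lambda$. By Proposition \ref{known}(ii) and (\ref{extended}), $\Sel(\bA)^\vee$ has finite index in $H^2(C)^\iota$. So Conjecture \ref{IMC} says that $(gg^\iota)=(f^\iota)$. Applying $\iota$, we get $gg^\iota=\xi f$ with $\xi\in\Lambda^\times$. Let $\xi_0\in\ZZ_p^\times$ be the image of $\xi$ modulo $I$.

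The norm of $x_n$ is $x_0$, so $\Theta_n(x)\equiv x_0\otimes1$ modulo $H_n\otimes I_n$. Since $f\in I^\varrho$, it follows that
$$\cL_n=gg^\iota\cdot\Theta_n(x)\cdot\Theta_n(x)^\iota\equiv\xi_0\cdot x_0\otimes x_0\otimes f\pmod{H_n\otimes H_n\otimes I_n^{\varrho+1}}.$$
The finitely generated $\ZZ_p$-module $H_n/M_n$ embeds in $T_pH^1(K_n,E)$ and is therefore free. So there is a $\ZZ_p$-linear retraction $H_n\to M_n$. Applying it to the first two factors, we see that the congruence holds modulo $M_n\otimes M_n\otimes I_n^{\varrho+1}$.

This is true for every $n$. Hence $\cL\in F^\varrho$, and its class modulo $F^{\varrho+1}$ is $\xi_0\cdot x_0\otimes x_0\otimes f$. By (\ref{leading}) this class is $\xi_0c\cdot\Reg$, which gives the first formula. The last assertion follows from (\ref{order}): it is the same statement if $\varrho=\nu$, and both sides of its formula vanish if $\varrho>\nu$.
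\end{proof}

\begin{remark}
Suppose only that the inclusion ``$\subset$'' holds in Conjecture \ref{IMC}. Then $\xi\in\Lambda$, and the same proof gives Theorem \ref{main} with some $u\in\ZZ_p$ satisfying $u\sim\xi_0$. Since $\Reg\neq0$, the first formula determines $u$, and $u$ is a unit if and only if Conjecture \ref{IMC} holds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} A. Agboola, F. Castella, On anticyclotomic variants of the $p$-adic Birch and Swinnerton-Dyer conjecture, J. Th\'eor. Nombres Bordeaux 33 (2021); arXiv:1910.08680.

\bibitem{BDder} M. Bertolini, H. Darmon, Derived $p$-adic heights, Amer. J. Math. 117 (1995), 1517--1554.

\bibitem{BD} M. Bertolini, H. Darmon, Heegner points on Mumford--Tate curves, Invent. Math. 126 (1996), 413--456.

\bibitem{BMS} B. Bhatt, M. Morrow, P. Scholze, Integral $p$-adic Hodge theory, Publ. Math. IH\'ES 128 (2018), 219--397.

\bibitem{brink} D. Brink, Prime decomposition in the anti-cyclotomic extension, Math. Comp. 76 (2007), 2127--2138.

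\bibitem{bks} D. Burns, M. Kurihara, T. Sano, On zeta elements for $\mathbb G_m$, Doc. Math. 21 (2016), 555--626.

\bibitem{CGS} F. Castella, G. Grossi, C. Skinner, Mazur's main conjecture at Eisenstein primes, arXiv:2303.04373 (numbering as quoted in \cite{San}).

\bibitem{CHKLL} F. Castella, C.-Y. Hsu, D. Kundu, Y.-S. Lee, Z. Liu, Derived $p$-adic heights and the leading coefficient of the Bertolini--Darmon--Prasanna $p$-adic $L$-function, arXiv:2308.10474.

\bibitem{CS} F. Castella, T. Sano, On the equivariant Heegner point main conjecture and refined conjectures of Birch--Swinnerton-Dyer type, arXiv:2611.34704.

\bibitem{CG} J. Coates, R. Greenberg, Kummer theory for abelian varieties over local fields, Invent. Math. 124 (1996), 129--174.

\bibitem{howard} B. Howard, Derived $p$-adic heights and $p$-adic $L$-functions, Amer. J. Math. 126 (2004), 1315--1340.

\bibitem{ks} T. Kataoka, T. Sano, On Euler systems for motives and Heegner points, arXiv:2203.08342.

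\bibitem{MS} D. Macias Castillo, T. Sano, On Selmer complexes, Stark systems and derived $p$-adic heights, arXiv:2603.23978.

\bibitem{MRkoly} B. Mazur, K. Rubin, Kolyvagin systems, Mem. Amer. Math. Soc. 168 (2004), no. 799.

\bibitem{MRorg} B. Mazur, K. Rubin, Organizing the arithmetic of elliptic curves, Adv. Math. 198 (2005), 504--546.

\bibitem{parity} J. Nekov\'a\v r, On the parity of ranks of Selmer groups II, C. R. Acad. Sci. Paris S\'er. I Math. 332 (2001), 99--104.

\bibitem{nekovar} J. Nekov\'a\v r, Selmer complexes, Ast\'erisque 310 (2006).

\bibitem{PR} B. Perrin-Riou, Fonctions $L$ $p$-adiques, th\'eorie d'Iwasawa et points de Heegner, Bull. Soc. Math. France 115 (1987), 399--456.

\bibitem{San} T. Sano, Derived Bockstein regulators and anticyclotomic $p$-adic Birch and Swinnerton-Dyer conjectures, arXiv:2308.08875.

\end{thebibliography}

\end{document}
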